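\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\numberwithin{equation}{section}

\begin{document}

\title[Global tameness of strongly primary monoids]{On global tameness of strongly primary Puiseux monoids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger, Gotti, and Tringali showed that three conditions on a strongly primary Puiseux monoid are equivalent: global tameness, finite elasticity, and non-emptiness of the conductor. We prove their theorem in a few paragraphs, from the definitions alone. The main point is that finite elasticity implies global tameness directly, with no reference to the conductor. This step works in every strongly primary monoid, and so it also settles a problem posed by the same authors.
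\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A commutative cancellative monoid other than a group is strongly primary if each non-unit divides all sufficiently long products of non-units. Numerical monoids have this property, and so do the multiplicative monoids of one-dimensional local Noetherian domains. Further examples are found among the Puiseux monoids, the submonoids of $(\Q_{\ge 0},+)$. Geroldinger, Gotti, and Tringali \cite[Theorem~3.9]{GGT} proved that, for a strongly primary Puiseux monoid, it is equivalent to be (a) globally tame, (b) of finite elasticity, and (c) of non-empty conductor.

Their proof, which is the only one we know, follows the cycle (a) $\Rightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (a), and each implication draws on outside results. The first is a general inequality \cite[Theorem~1.6.6]{GHK}. The second combines the elasticity formula of Gotti and O'Neill \cite[Theorem~3.2]{GO} with a descent argument and a description of the conductor. The third rests on a theorem of Geroldinger and Roitman \cite[Theorem~3.8]{GR}, which is applied to monoids whose complete integral closure is a valuation monoid and which relies in turn on the comparison of tame degrees and $\omega$-invariants in \cite[Proposition~3.5]{GK}.

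The purpose of this note is to show that none of the results just cited is needed if the cycle is traversed in the opposite direction. Fix an atom $u$, take an element $x$ of the quotient group that lies outside the monoid, and add copies of $u$ until the monoid is first reached. The element obtained is not divisible by $u$, so it is a sum of boundedly many atoms. If the atoms are bounded, then this bounds $x$, which gives (a) $\Rightarrow$ (c). If $x$ is the \emph{negative of an atom} and the elasticity is finite, then it bounds the number of copies of $u$, which gives (b) $\Rightarrow$ (a). The remaining implication is a comparison of sizes.

The device of a least multiple is old. For numerical monoids it produces the Ap\'ery set, from which the Frobenius number is read off \cite{BS}. It also appears in the proof of \cite[Lemma~3.6]{GR}, and it is the descent by which \cite{GGT} passes from bounded atoms to the conductor. Our contribution is its application to the negative of an atom (Proposition~\ref{prop:tame}) and the resulting shorter route.

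Section~\ref{sec:background} contains the definitions and the arguments valid for all strongly primary monoids. In Section~\ref{sec:Puiseux} we prove the full statement of \cite[Theorem~3.9]{GGT} (Theorem~\ref{thm:main}). All citations in these two sections serve only as attribution. Section~\ref{sec:beyond}, which is not needed for the proof, answers two questions left open in \cite{GGT}.

\section{Background on strongly primary monoids}
\label{sec:background}

\subsection{Monoids}
We write $\N$ for the positive integers and $\N_0=\N\cup\{0\}$. Monoids are commutative, cancellative, written additively, and reduced (only $0$ is invertible). The last condition holds for Puiseux monoids, and in general it is harmless because strong primariness and the arithmetic invariants below do not change when the units are factored out.

Let $H$ be a monoid with quotient group $\mathsf q(H)$, and put $H^\bullet=H\setminus\{0\}$. For $a,b\in H$, we say that $a$ \emph{divides} $b$ if $b\in a+H$. The \emph{complete integral closure} and the \emph{conductor} of $H$ are
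\begin{align*}
\widehat H&=\{x\in\mathsf q(H): \text{for some $c\in H$, we have $c+nx\in H$ for all $n\in\N$}\},\\
(H:\widehat H)&=\{f\in\mathsf q(H): f+\widehat H\subset H\}.
\end{align*}

\subsection{Arithmetic of monoids}
An \emph{atom} is a non-zero element that is not a sum of two non-zero elements. A \emph{factorization} of $a\in H$ is a finite multiset $z$ of atoms with sum $a$. Its size $|z|$ is its \emph{length}, and $\mathsf L(a)$ is the set of these lengths. Suppose that $H\neq\{0\}$ is \emph{atomic}, that is, every element has a factorization. The \emph{elasticity} $\rho(H)$, the \emph{local elasticities} $\rho_k(H)$ for $k\in\N$, and the invariant $\Lambda(H)$ are given by
\[
\rho(H)=\sup_{a\in H^\bullet}\frac{\sup\mathsf L(a)}{\min\mathsf L(a)},\qquad
\rho_k(H)=\sup_{a\,:\,k\in\mathsf L(a)}\sup\mathsf L(a),\qquad
\Lambda(H)=\sup_{a\in H}\min\mathsf L(a).
\]
Clearly $k\le\rho_k(H)\le k\rho(H)$, and adding an atom shows that $\rho_k(H)\le\rho_{k+1}(H)$.

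The \emph{distance} $\mathsf d(z,z')$ of two factorizations is the larger of the two lengths that remain after their common part is deleted. For an atom $v$, the \emph{tame degree} $\mathsf t(H,v)$ is the least $N\in\N_0\cup\{\infty\}$ such that every factorization of every $a\in v+H$ is within distance $N$ of a factorization of $a$ containing $v$. The monoid is \emph{locally tame} if every $\mathsf t(H,v)$ is finite, and \emph{globally tame} if $\mathsf t(H)=\sup_v\mathsf t(H,v)$ is finite.

\subsection{Strongly primary monoids}
A monoid $H\ne\{0\}$ is \emph{strongly primary} if for each $a\in H^\bullet$ there is $n\in\N$ such that $a$ divides every sum of $n$ non-zero elements. The least such $n$ is denoted by $\mathcal M(a)$. In this case $a$ is not a sum of more than $\mathcal M(a)$ non-zero elements, since otherwise it would divide a proper subsum and the other summands would be invertible. A longest decomposition of $a$ consists of atoms, so $H$ is atomic.

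The first lemma is the standard exchange argument (cf.\ \cite[Proposition~3.2]{GR} and \cite[Basic Lemma~2.1]{GGT}), and the second is the device described in the introduction.

\begin{lemma}\label{lem:exchange}
Let $v$ be an atom of a strongly primary monoid $H$, and set $n=\mathcal M(v)$. Then
\[
\mathsf t(H,v)\le\rho_n(H)\qquad\text{and}\qquad \mathsf t(H,v)\le\max\{n,\,1+\Lambda(H)\}.
\]
\end{lemma}

\begin{proof}
Let $z$ be a factorization of an element of $v+H$. Let $y$ consist of $n$ atoms of $z$, or of all of $z$ if $|z|<n$. Then $v$ divides the sum $s$ of $y$. Let $y'$ consist of $v$ and a shortest factorization of $s-v$. Replacing $y$ by $y'$ turns $z$ into a factorization containing $v$, at distance at most $\max\{|y|,|y'|\}$ from $z$. Now $|y|\le n\le\rho_n(H)$, while $|y'|\le\rho_{|y|}(H)\le\rho_n(H)$ and $|y'|\le1+\Lambda(H)$.
\end{proof}

\begin{lemma}\label{lem:least}
Let $u$ be an atom of a strongly primary monoid $H$, and let $x\in\mathsf q(H)\setminus H$. Then there is $k\in\N$ such that $x+ku$ is a \textup{(}possibly empty\textup{)} sum of fewer than $\mathcal M(u)$ atoms.
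\end{lemma}

\begin{proof}
Write $x=a-b$ with $a\in H$ and $b\in H^\bullet$. As $b$ divides $\mathcal M(b)u$, there is a least $k\in\N$ with $x+ku\in H$. Then $x+(k-1)u\notin H$. So $u$ does not divide $x+ku$, and every factorization of $x+ku$ has length less than $\mathcal M(u)$.
\end{proof}

\begin{proposition}\label{prop:tame}
If $H$ is strongly primary and $\rho_k(H)<\infty$ for all $k\in\N$, then $H$ is globally tame.
\end{proposition}

\begin{proof}
Fix an atom $u$, and set $m=\mathcal M(u)$ and $K=\rho_m(H)$. Let $v$ be any atom. By Lemma~\ref{lem:least} with $x=-v$, there is $k\in\N$ such that
\[
ku=v+(\text{a sum of fewer than $m$ atoms}).
\]
Comparing these two factorizations gives $k\le K$, so $v$ divides $Ku$. A sum of $Km$ non-zero elements splits into $K$ sums of $m$ elements, each divisible by $u$. It is therefore divisible by $Ku$, and hence by $v$. Thus $\mathcal M(v)\le Km$, and Lemma~\ref{lem:exchange} yields $\mathsf t(H,v)\le\rho_{Km}(H)$, a bound independent of $v$.
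\end{proof}

\section{Strongly primary Puiseux monoids}
\label{sec:Puiseux}

\subsection{The complete integral closure}
The following fact is contained in \cite[Proposition~3.1]{GGT}. We verify it directly.

\begin{lemma}\label{lem:closure}
If $H\ne\{0\}$ is a Puiseux monoid, then $\widehat H=\mathsf q(H)\cap\Q_{\ge0}$.
\end{lemma}

\begin{proof}
If $x<0$ and $c\in H$, then $c+nx<0$ for large $n$, so $x\notin\widehat H$. Let $x=a-b\ge0$ with $a,b\in H$. Since $x$ is a rational multiple of an element of $H^\bullet$, there is $k\in\N$ with $kx\in H$. For $n=jk+i$ with $j\in\N_0$ and $0\le i<k$, we get $kb+nx=(k-i)b+ia+j(kx)\in H$. Hence $x\in\widehat H$.
\end{proof}

\subsection{Characterization of global tameness}

\begin{theorem}[Geroldinger, Gotti, and Tringali]\label{thm:main}
Let $H$ be a strongly primary Puiseux monoid.
\begin{enumerate}
\item The conditions below are equivalent, and they imply that $\Lambda(H)=\infty$.
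\begin{enumerate}
\item[(a)] $H$ is globally tame.
\item[(b)] $\rho(H)<\infty$.
\item[(c)] $(H:\widehat H)\ne\emptyset$.
\end{enumerate}
\item If $\Lambda(H)<\infty$, then $H$ is locally tame, but it is not globally tame.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Fix an atom $u$ and set $m=\mathcal M(u)$.

\smallskip
(a) $\Rightarrow$ (c) Put $K=\max\{1,\mathsf t(H)\}$. An atom $v\ne u$ divides the sum of $\mathcal M(v)$ copies of $u$. By tameness, at most $K$ of these copies can be traded for atoms with the same sum, one of which is $v$. So every atom divides $Ku$, and in particular is at most $Ku$. By Lemma~\ref{lem:least}, every $x\in\mathsf q(H)\setminus H$ is then smaller than $f=mKu$. As $\widehat H\subset\Q_{\ge0}$, it follows that $f+\widehat H\subset H$.

\smallskip
(c) $\Rightarrow$ (b) Take $f\in(H:\widehat H)$, and note that $f=f+0\in H$. If $v\in H$ and $v>f+u$, then $v-u\in f+\widehat H\subset H$ by Lemma~\ref{lem:closure}, so $v$ is not an atom. On the other hand, $u$ divides $mv$ for every atom $v$. Hence all atoms lie between $u/m$ and $f+u$, and so
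\[
\frac{a}{f+u}\le\min\mathsf L(a)\le\max\mathsf L(a)\le\frac{ma}{u}\qquad\text{for all $a\in H^\bullet$}.
\]
Thus $\rho(H)\le m(f+u)/u$. Since $H$ is unbounded, the first inequality also shows that $\Lambda(H)=\infty$.

\smallskip
(b) $\Rightarrow$ (a) Since $\rho_k(H)\le k\rho(H)$ for all $k\in\N$, Proposition~\ref{prop:tame} applies.

\smallskip
2. The second bound in Lemma~\ref{lem:exchange} gives local tameness, and part~1 rules out global tameness.
\end{proof}

\section{Beyond strongly primary Puiseux monoids}
\label{sec:beyond}

\subsection{Arbitrary strongly primary monoids}
The equivalence of (a), (b), and (c) in the next result was known for strongly primary domains and for strongly primary monoids with non-empty conductor \cite[Theorem~3.8]{GR}. Whether (c) implies (b) in general, or even for strongly primary Puiseux monoids, is asked in \cite[Problem~3.14.1]{GGT}. We are not aware of an earlier answer.

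\begin{corollary}\label{cor:general}
For a strongly primary monoid $H$ and an atom $u$ of $H$, the following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is globally tame.
\item[(b)] $\rho(H)<\infty$.
\item[(c)] $\rho_k(H)<\infty$ for all $k\in\N$.
\item[(d)] $\rho_{\mathcal M(u)}(H)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are clear, and (c) $\Rightarrow$ (a) is Proposition~\ref{prop:tame}. Each of (a) and (d) provides $K\in\N$ such that every atom divides $Ku$. For (d) this is the first step in the proof of Proposition~\ref{prop:tame}. For (a) it is the first step in the proof of Theorem~\ref{thm:main}, which is taken from the proof of \cite[Theorem~3.8]{GR} and makes no use of the rationals.

Given such a $K$, let $a\in H^\bullet$ and $n\in\mathsf L(a)$, so that $a$ divides $nKu$. If $a$ were a sum of more than $nK\mathcal M(u)$ atoms, then grouping them would give $a\in nKu+H^\bullet$, which is impossible in a reduced monoid. Hence $\rho(H)\le K\mathcal M(u)$.
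\end{proof}

\subsection{Arbitrary atomic Puiseux monoids}
After \cite[Theorem~3.9]{GGT}, it is left open whether every globally tame atomic Puiseux monoid has non-empty conductor. The answer is negative, so the implication (a) $\Rightarrow$ (c) of Theorem~\ref{thm:main} does require strong primariness.

\begin{example}
For each prime $p$, let $A_p=\{k/p: k\in\N,\ p<k<2p\}$, and let $G=\sum_p p^{-1}\Z$. The group $G/\Z$ is the direct sum of the groups $p^{-1}\Z/\Z$, so each $x\in G$ has a unique expression
\[
x=\nu(x)+\sum_{p\in S}x_p\qquad\text{with $\nu(x)\in\Z$, $S$ a finite set of primes, and $x_p\in A_p$}.
\]
A sum of two elements of $A_p$ lies in $\{3\}\cup(1+A_p)\cup(2+A_p)$. Therefore $H=\{x\in G:\nu(x)\ge0\}$ is the monoid generated by $1$ and the sets $A_p$, and $\mathsf q(H)=G$. These generators lie in $[1,2[$, so they are exactly the atoms of $H$. The elements $-1+\sum_{p\in S}(1+1/p)$ of $G\setminus H$ are arbitrarily large, whence $(H:\widehat H)=\emptyset$ by Lemma~\ref{lem:closure}.

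To see that $H$ is globally tame, let $v$ be an atom, and note that $3-v\in H$. In a factorization of an element of $v+H$, choose a minimal submultiset $y$ whose sum $s$ lies in $v+H$. Assume that $|y|\ge8$. If $w$ is the only atom of $y$ in some $A_p$ and $v\notin A_p$, then $\nu(s-w-v)=\nu(s-v)\ge0$, contrary to minimality. So, after discarding at most one atom, we are left with at least seven atoms among which no $A_p$ is represented exactly once.

Call a copy of $1$, or a pair of atoms from the same $A_p$, a \emph{block}. The sum of a block lies in $1+H$. Since $r\ge2$ atoms from one $A_p$ contain at least $r/3$ disjoint blocks, $y$ contains three disjoint blocks. They involve at most six atoms and their total lies in $3+H\subset v+H$, again contrary to minimality. Hence $|y|\le7$ and $s<14$, so every factorization of $s$ has length at most $13$. Replacing $y$ by one that contains $v$, we conclude that $\mathsf t(H)\le13$.
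\end{example}

\begin{thebibliography}{9}

\bibitem{BS}
A.~Brauer and J.E. Shockley, \emph{On a problem of Frobenius}, J. Reine Angew. Math. \textbf{211} (1962), 215--220.

\bibitem{GGT}
A.~Geroldinger, F.~Gotti, and S.~Tringali, \emph{On strongly primary monoids, with a focus on Puiseux monoids}, J. Algebra \textbf{567} (2021), 310--345. Numbering as in arXiv:1910.10270.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol. 278, Chapman \& Hall/CRC, 2006.

\bibitem{GK}
A.~Geroldinger and F.~Kainrath, \emph{On the arithmetic of tame monoids with applications to Krull monoids and Mori domains}, J. Pure Appl. Algebra \textbf{214} (2010), 2199--2218.

\bibitem{GR}
A.~Geroldinger and M.~Roitman, \emph{On strongly primary monoids and domains}, Commun. Algebra \textbf{48} (2020), 4085--4099. Numbering as in arXiv:1807.10683.

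\bibitem{GO}
F.~Gotti and C.~O'Neill, \emph{The elasticity of Puiseux monoids}, J. Commut. Algebra \textbf{12} (2020), 319--331.

\end{thebibliography}

\end{document}
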